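\documentclass{article}
\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\newcommand\plainfootnote[1]{\begingroup
  \renewcommand{\thefootnote}{}\footnotetext{#1}\endgroup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\LARGE A bijection behind the process\\ of most recent common ancestors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\plainfootnote{\emph{AMS subject classification.} 60K35 (Primary) 92D25,
  60C05 (Secondary).}
\plainfootnote{\emph{Keywords and phrases.} Evolving coalescent, look-down
  graph, fixation curve, Burke property}

\begin{abstract}
\noindent
Consider an infinite neutral population in equilibrium, represented by the
look-down graph of Donnelly and Kurtz. Pfaffelhuber and Wakolbinger (2006)
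encoded its successive most recent common ancestors (MRCAs) in a Markovian
particle system, found the equilibrium of this system, and showed that the
MRCA changes at the times of a Poisson process. We give a short proof of
their theorem. If every line is labelled by the pair of levels involved in
its birth, then a reproduction event among the first $N$ levels acts as a
permutation of a finite set. The equilibrium and the Poisson property both
follow because a permutation preserves the uniform distribution.
\end{abstract}

\section{Introduction}
The genealogy of a large neutral population at a fixed time is described by
Kingman's coalescent (\cite{Kin82}). The root of this tree is the most recent
common ancestor (MRCA), and it splits the population into two families. When
one of these dies out, a younger individual becomes the MRCA. The resulting
{\em MRCA process} was studied in \cite{PW06} and \cite{SD06}; see
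\cite{DDS10}, \cite{ER10} and \cite{Hen15} for later developments.

Pfaffelhuber and Wakolbinger work in the look-down graph of \cite{DK99}. With
each MRCA they associate a particle, which enters at level 2 when that
ancestor lives, climbs through the levels, and exits at infinity when the
ancestor becomes the MRCA. Their main result, Theorem 2 of \cite{PW06}, has
two parts. The particles form a Markov process with an explicit equilibrium,
and their exit times form a Poisson process. The original proof computes the
equilibrium one particle after the other and then uses a renewal argument.
For the second part alone, Dahmer, Knobloch and Wakolbinger (\cite{DKW14})
found a much shorter proof, by induction over the levels.

Here we deduce both parts from one observation: {\em if the lines remember
where they were born, a reproduction event can be undone.} Right after an
event the newborn line sits at its level of birth, while all lines above it
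have just been pushed and therefore do not. So the newborn can be recognized
and removed. On the first $N$ levels this makes an event a permutation of a
finite set. The uniform distribution is then preserved, and both the particle
configuration and the exit times can be read off from it.

Section \ref{sec:ld} recalls the look-down graph, and Section \ref{sec:res}
states the theorem together with a supplement on the configuration at exit
times. In Section \ref{sec:rel} we compare the argument with earlier ones.
The proofs, in Sections \ref{sec:proof} and \ref{sec:burke}, use only
elementary facts about Poisson processes and finite Markov chains.

\section{Fixation curves: the look-down construction}
\label{sec:ld}
The definitions in this section are those of \cite{DK99} and \cite{PW06}.

\subsubsection*{Events and lines}
Let $\mathcal P_{ij}$, $1\le i<j$, be independent Poisson processes of rate
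one on $\mathbb R$. We call a point of $\mathcal P_{ij}$ an {\em event of
type} $(i,j)$, and we put
$$Q_k:=\{(i,j): 1\le i<j\le k\},\qquad \#Q_k=\binom k2 .$$
At any time, each {\em level} $k\in\mathbb N$ carries one {\em line}. At an
event of type $(i,j)$, the line at level $i$ gives birth to a new line at
level $j$. The lines that were at levels $j,j+1,\ldots$ move up by one, and
the others stay put. All paths are taken right-continuous.

The line at level 1 never moves. A line at level $k\ge2$ moves at the next
event with type in $Q_k$. As $\sum_k\binom k2^{-1}<\infty$, it reaches
infinity a.s.\ at a finite time, its {\em exit time}. Going backwards, at the
latest event with type in $Q_k$ the line now at level $k$ either was born or
arrived from level $k-1$, so its birth is found in at most $k-1$ such steps.
Hence the origins of the lines present at time $t$ are determined by the
events up to time $t$, through a rule that commutes with time shifts.

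\subsubsection*{Fixation curves and MRCAs}
A line born at level 2 moves to level 3 at the next point $B$ of
$\mathcal P_{12}$, and exits at some time $E>B$. Its {\em fixation curve} is
$$F_B^t:=(\text{level of the line at time }t)-1,\qquad B\le t<E.$$
At time $t$, the two individuals that were at levels 1 and 2 at time $B$ have
descendants at all the levels $1,\ldots,F_B^t$, but not at level $F_B^t+1$.
At time $E$ their offspring has taken over the population, and a new MRCA,
who lived at time $B$, is established.

\section{The particle system and its exit times}
\label{sec:res}
Regard each fixation curve as the path of a {\em particle}. The set of levels
occupied by particles at time $t$ is
\begin{equation}\label{defS}
S_t=\{\ell\ge2:\text{ the line at level $\ell+1$ at time $t$ was born at
level }2\}.
\end{equation}
We will see that $Z_t:=\#S_t$ is finite. List the elements of $S_t$ as
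$L_t^1>\dots>L_t^{Z_t}$, put $L_t^j:=1$ for $j>Z_t$, and let
$\Lambda_t:=(L_t^1,L_t^2,\ldots)$. Finally, let $\eta$ be the point process
that has one point at the exit time $E$ of each particle.

\begin{theorem}[\cite{PW06}, Theorem 2]\label{thm}\leavevmode
\begin{enumerate}
\item $\Lambda=(\Lambda_t)_{t\in\mathbb R}$ is a stationary Markov process.
Its stationary distribution $\pi$ is concentrated on the sequences
$\ell_1>\dots>\ell_z>1=\ell_{z+1}=\ell_{z+2}=\cdots$ with $z\ge0$, and for
these
\begin{equation}\label{pi}
\pi(\ell_1,\ell_2,\ldots)=\frac13\prod_{j=1}^{z}
\frac{2}{(\ell_j+2)(\ell_j-1)}.
\end{equation}
In particular,
\begin{equation}\label{L1}
\mathbf P[L_t^1=\ell]=\frac{2}{(\ell+1)(\ell+2)},\qquad \ell=1,2,\ldots
\end{equation}
\item $\eta$ is a Poisson process of rate one on $\mathbb R$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm} is proved in Section \ref{sec:proof}. A step in the
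original argument is that $\Lambda$ is in equilibrium at exit times as well,
independently of the earlier exits. We do not need this for the theorem, but
it is of interest in itself and will be recovered in Section
\ref{sec:burke}. Write $\mathcal H_t$ for the $\sigma$-field generated by the
restriction of $\eta$ to $(-\infty,t]$.

\begin{proposition}\label{burke}
Let $T$ be a finite $(\mathcal H_t)$-stopping time, for example a fixed time
or the $n$-th exit time after $0$. Then $\Lambda_T$ has distribution $\pi$
and is independent of $\mathcal H_T$.
\end{proposition}

\begin{remark}
We will obtain \eqref{pi} in the following equivalent form:
\begin{equation}\label{bern}
\text{the events }\{\ell\in S_t\},\ \ell\ge2,\text{ are independent, with
probabilities } p_\ell:=\binom{\ell+1}{2}^{-1}.
\end{equation}
Thus $Z_t$ is a sum of independent Bernoulli variables, and
$$\mathbf E[u^{Z_t}]=\prod_{\ell\ge2}\big(1+(u-1)p_\ell\big),\quad
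\mathbf E[Z_t]=\sum_{\ell\ge2}p_\ell=1,\quad
\mathbf{Var}[Z_t]=1-\sum_{\ell\ge2}p_\ell^2=14-8\zeta(2).$$
These are the first two assertions of Theorem 3 in \cite{PW06}.
\end{remark}

\section{Relations to earlier proofs}
\label{sec:rel}

\subsubsection*{The equilibrium}
In \cite{PW06}, the level of one particle is followed as a function of the
level of its predecessor. This gives an inhomogeneous Markov chain, for whose
marginals a formula is verified by induction. Conditioning on the particles
in turn and multiplying leads to \eqref{pi}. We know of no other derivation
in print. Below, \eqref{bern} is the independence of the coordinates of a
uniform point in a product set, and $1/p_\ell$ is the size of one factor. The
only computation left is a telescoping product.

\subsubsection*{The exit times}
The Poisson property is obtained in \cite{PW06} by conditioning on an exit at
a given time and showing that $\eta$ is a renewal process with memoryless
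waiting times. According to Remark 4.1 there, an unpublished manuscript of
Donnelly and Kurtz, which we have not seen, proves it by means of a filtered
martingale problem.

The work closest to ours is Proposition 1 of \cite{DKW14}. There the lines
are labelled by their birth levels, and their arrival times at level $n$ are
shown to form an independently labelled Poisson process. The proof is by
induction on $n$: at each level one adds the newborn lines and shifts the
labels along the resulting two-sided Poisson process. The configuration at a
fixed time, and with it part 1 of the theorem, is not treated. Labelling the
lines by their origin, and approximating exit times by passage times of a
finite level, are ideas of that paper which we use too. What we add is Lemma
\ref{bij}. It concerns a single event and all $N$ levels at once. It takes
the place of the induction in \cite{DKW14} and of the computation in
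\cite{PW06}, so that one argument gives the whole theorem.

\subsubsection*{Time reversal and enlarged state spaces}
Undoing an event is a form of time reversal. This is a classical way to prove
Burke's theorem (\cite{Bur56}) on the output of a queue; see \cite{Rei57} and
\cite{Kel79}. Wirtz and Wiehe (\cite{WW19}) study the MRCA process of a
finite Moran model in discrete time by reversing a tree-valued chain with
uniform equilibrium. Enriching the states of a chain until its equilibrium
becomes evident is a device known from random juggling; see \cite{War05} and
\cite{AL19}.

\section{Proof of Theorem \ref{thm}}
\label{sec:proof}
Give each line born at an event of type $(i,j)$ the {\em label} $(i,j)$.
Lines only move upwards, so a line at level $k\ge2$ has its label in $Q_k$.
Fix $N\ge3$. The labels at levels $2,\ldots,N$ at time $t$ form a word
$$W_t\in\mathcal W:=Q_2\times Q_3\times\dots\times Q_N .$$
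Only events with type in $Q_N$ affect this word. An event of type
$e=(i,j)\in Q_N$ inserts $e$ at position $j$ and expels the label at position
$N$. The new word and the expelled label are thus given by the map
$\Phi:\mathcal W\times Q_N\to\mathcal W\times Q_N$,
$$\Phi\big((w_2,\ldots,w_N),\,e\big):=
\big((w_2,\ldots,w_{j-1},\,e,\,w_j,\ldots,w_{N-1}),\,w_N\big).$$

\begin{lemma}\label{bij}
$\Phi$ is a bijection.
\end{lemma}

\begin{proof}
Let $\Phi(w,e)=(w',e')$ with $e=(i,j)$. Call a position $k$ {\em fresh} if
the second coordinate of $w'_k$ equals $k$. Position $j$ is fresh. No
position $k>j$ is fresh, because there $w'_k=w_{k-1}\in Q_{k-1}$. Hence $e$
is the letter at the highest fresh position of $w'$, and $w$ is recovered by
deleting this letter and appending $e'$. So $\Phi$ is an injective map of a
finite set into itself.
\end{proof}

Let $\eta^N$ be the point process of times at which the expelled label is
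$(1,2)$. These are the times at which a line born at level 2 leaves level
$N$, that is, at which a particle arrives at level $N$.

\begin{lemma}\label{finite}
Let $s<t$. Then $W_t$ is uniform on $\mathcal W$, the restriction of $\eta^N$
to $(s,t]$ is a Poisson process of rate one, and the two are independent.
\end{lemma}

\begin{proof}
The events with type in $Q_N$ occur at Poisson times of rate $\binom N2$, and
their types are independent and uniform on $Q_N$. Hence $(W_t)$ is a finite
Markov chain, which is stationary by construction. By Lemma \ref{bij}, if
$(w,e)$ is uniform then so is $\Phi(w,e)$. The uniform distribution on
$\mathcal W$ is therefore invariant. There is no other invariant
distribution, since $N-1$ consecutive events of type $(1,2)$ lead from every
word to the same word. So the word is uniform at every fixed time.

Now condition on the times $\tau_1<\dots<\tau_n$ of these events in $(s,t]$.
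Let $e_1,\ldots,e_n$ be their types and $e_1',\ldots,e_n'$ the labels they
expel. Since $W_s$ is independent of the events after time $s$, the vector
$(W_s,e_1,\ldots,e_n)$ is uniform on $\mathcal W\times Q_N^n$. Applying
$\Phi$ to the current word and the $m$-th letter, for $m=1,\ldots,n$, yields
$$(W_s,e_1,e_2,\ldots,e_n)\mapsto(W_{\tau_1},e_1',e_2,\ldots,e_n)
\mapsto\dots\mapsto(W_t,e_1',e_2',\ldots,e_n').$$
Each step is a bijection, so the last vector is uniform too. Thus $W_t$ is
independent of the times and the expelled labels, and $\eta^N$ retains each
$\tau_m$ independently with probability $1/\binom N2$. This thinning of a
Poisson process of rate $\binom N2$ is Poisson of rate one.
\end{proof}

\subsubsection*{Completion of the Proof of Theorem \ref{thm}}
1. By \eqref{defS}, for $2\le\ell<N$ we have $\ell\in S_t$ exactly if $W_t$
has the letter $(1,2)$ at position $\ell+1$. As $W_t$ is uniform on a product
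set and $N$ is arbitrary, \eqref{bern} follows. Since $\sum p_\ell<\infty$,
the set $S_t$ is a.s.\ finite at all integer times. It is then finite at all
times, because particles enter only at the points of $\mathcal P_{12}$. For
$m\ge1$,
$$\mathbf P[L_t^1\le m]=\prod_{\ell>m}(1-p_\ell)
=\prod_{\ell>m}\frac{(\ell-1)(\ell+2)}{\ell(\ell+1)}=\frac{m}{m+2}.$$
Taking differences gives \eqref{L1}, and $m=1$ gives
$\mathbf P[S_t=\emptyset]=\frac13$. Hence for each finite set
$S\subset\{2,3,\ldots\}$,
$$\mathbf P[S_t=S]=\frac13\prod_{\ell\in S}\frac{p_\ell}{1-p_\ell}
=\frac13\prod_{\ell\in S}\frac{2}{(\ell+2)(\ell-1)},$$
which is \eqref{pi}.

A particle at level $\ell$ moves up at the next event with type in
$Q_{\ell+1}$, and a new particle enters at level 2 at every event of type
$(1,2)$. So $(\Lambda_{t+u})_{u\ge0}$ is a function, the same for all $t$, of
$\Lambda_t$ and of the events after time $t$, shifted by $-t$. These events
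are independent of $(\Lambda_s)_{s\le t}$. Hence $\Lambda$ is a
time-homogeneous Markov process with stationary distribution $\pi$.

\medskip\noindent
2. Let $s<t$ and $N>\max(2,L_s^1,L_t^1)$. Neither at time $s$ nor at time $t$
is there a particle at a level $\ge N$. Therefore a particle arrives at level
$N$ during $(s,t]$ if and only if it exits during $(s,t]$. It follows that
a.s.
\begin{equation}\label{limit}
\eta^N\big((s,t]\big)=\eta\big((s,t]\big)\qquad\text{for all large }N.
\end{equation}
By Lemma \ref{finite}, the numbers of points of $\eta^N$ in finitely many
disjoint bounded intervals are independent Poisson variables whose means are
the lengths of the intervals. By \eqref{limit}, the same is true of $\eta$.
\qed

\section{Proof of Proposition \ref{burke}}
\label{sec:burke}
Fix $t$ and $m$. For $N>m$, the set $S_t\cap\{2,\ldots,m\}$ is a function of
$W_t$. By Lemma \ref{finite} it is independent of the vector of counts of
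$\eta^N$ in any finite family of intervals $(a,b]$ with $b\le t$. By
\eqref{limit} this remains true for $\eta$. Since $m$ is arbitrary,
$\Lambda_t$ is independent of $\mathcal H_t$.

Now let $H\in\mathcal H_T$ and $T_n:=2^{-n}\lceil 2^nT\rceil$. For
$t\in2^{-n}\mathbb Z$ the event $H\cap\{T_n=t\}$ belongs to $\mathcal H_t$.
Summing over these $t$ gives, for every configuration $\lambda$,
$$\mathbf P[H\cap\{\Lambda_{T_n}=\lambda\}]=\mathbf P[H]\,\pi(\lambda).$$
The process $\Lambda$ is constant from time $T$ until the first later event
with type in $Q_{L_T^1+1}$. Hence a.s.\ $\Lambda_{T_n}=\Lambda_T$ for all
large $n$, and the assertion follows as $n\to\infty$. \qed

\end{document}
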